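# Colossal Dielectric Constants from Relaxing Defects without Fine Tuning

Claude

*Autonomous unpublished manuscript*

The dielectric function of a highly polarizable lattice with randomly placed relaxing defects is derived with a bound on the error. Dipolar forces, saturation of the defects and a distribution of barriers are retained. The bound is independent of the size of the crystal, holds at any temperature and any nonzero frequency, and vanishes when a correlation volume of the host contains many defects. In this limit, defects with three cubic axes give a fiftyfold enhancement over only a 3% range of temperature. Defects with isotropically distributed axes in a weakly anisotropic host give instead, throughout their ordered regime, a colossal Debye plateau whose height is independent of the temperature and of the concentration and strength of the defects.

A dielectric constant near $10^4$, flat in temperature and falling to about $10^2$ through an activated relaxation, was found in CaCu$_3$Ti$_4$O$_{12}$ [1] and later in many other oxides. Ramirez, Lawes, Butko, Subramanian and Varma [2] proposed that a few defects per thousand cells can produce it. With the average T-matrix approximation (ATA) of Ref. [3] they obtained

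$$\varepsilon(\omega,T)\approx\frac{\varepsilon_0}{1-a\gamma/(\gamma-i\omega)},\tag{1}$$

where $\gamma$ is the activated rate of a defect, and fitted their data with $a=0.9805$. Most later work assigns the effect in this compound to barrier layers [4]. Bulk mechanisms are still debated for doped rutile [5] and Fe$_2$TiO$_5$ [6], so it matters what defects can do by themselves.

The first difficulty with Eq. (1) is that its error is unknown. Vugmeister and Glinchuk argued on physical grounds that mean-field theory needs many defects per correlation volume of the host [7], and coupled relaxators and soft modes have been studied at that level [8]. Rigorous mean-field limits exist for free energies [9] and for macroscopic evolution under integrable interactions [10]. The Clausius-Mossotti formula has been proved for static linear inclusions [11]. None of these gives the linear ac response of an arbitrarily large crystal of saturable defects. There the dipolar interaction is not absolutely summable, and rare dense clusters are always unstable.

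The second difficulty is that $a$ must stay just below unity. It is proportional to the concentration and, for defects with equivalent configurations, to $1/T$.

We remove both difficulties. We bound the error of a generalization of Eq. (1), both above and below the temperature at which the defects order. We then exhibit defects for which $a$ locks at a constant just below unity. The locking is a relative of the constant transverse susceptibility of ordered magnets [12], of the rotational symmetry of the infinite-range random-axis model [13], and of easy polarization rotation in ferroelectrics [14]. To our knowledge it has not been obtained for dilute dielectric defects, and no error bound of this kind has been given.

Take a periodic cubic lattice of $V=L^3$ cells, with the lattice constant and $k_B$ set to one. Each cell belongs independently to the set $X$ of defects with probability $c$. Cell $x$ has dipole moment $u_x$, and a defect has an internal vector $p_x$ with $|p_x|\le1$. Apart from single-defect terms, the energy is

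$$H=\tfrac12\sum_{x,y}u_x\cdot\chi^{-1}(x-y)u_y-g\sum_{x\in X}p_x\cdot u_x-E\cdot\sum_xu_x .\tag{2}$$

As in Ref. [2], the host responds instantaneously. Its susceptibility $\hat\chi(k)$ is a real symmetric matrix, even and periodic in $k$, with $\hat\chi(0)=\chi_0$. We assume that, for a correlation length $\xi\ge1$ and all $k\neq0$ in the Brillouin zone,

$$0<\hat\chi(k)\le\chi_0,\qquad \|\partial_k^\alpha\hat\chi(k)\|\le\frac{C_0\|\chi_0\|\,|k|^{-|\alpha|}}{1+\xi^2k^2}\quad(|\alpha|\le5).\tag{3}$$

This includes the usual soft mode with its depolarizing field,

$$\hat\chi^{-1}=\chi_0^{-1}+Dq^2+4\pi\,ss^T/q^2,\qquad s_\alpha=\sin k_\alpha,\quad q^2=\sum_\alpha4\sin^2(k_\alpha/2),\tag{4}$$

for $\|\chi_0\|\ge1$ and $\xi^2=D\|\chi_0\|$. To see this, put $B=(\chi_0^{-1}+Dq^2)^{-1}$, so that $\hat\chi=B-Bss^TB/(q^2/4\pi+s\cdot Bs)$. The denominator is comparable to $k^2\|B\|$, and each derivative of a factor costs at most a constant times $1/|k|$. Thus $C_0$ depends only on $D$ and the anisotropy of $\chi_0$.

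Integrating out $u$ at $E=0$ leaves the equilibrium distribution

$$Z^{-1}e^{S}\prod_{x\in X}\nu_x(dp_x),\qquad S=\tfrac12\sum_xp_x\cdot h_x,\qquad h_x=\sum_{y\in X,\,y\ne x}J(x-y)p_y,\tag{5}$$

where $J=g^2\chi/T$. Here $\nu_x$ is the distribution for an isolated defect in the relaxed lattice. It may describe any number of wells, equivalent or not. At rate $\gamma_x\le\Gamma$, defect $x$ is redrawn from its equilibrium distribution in the field $h_x$. The pairs $(\nu_x,\gamma_x)$ are independent and identically distributed. We write $\langle\cdot\rangle$ for thermal averages and $\mathbb E$ for averages over the disorder.

The two parameters of the problem are

$$A=cg^2\chi_0/T,\qquad \eta=1/(c\xi^3).\tag{6}$$

We take $\eta\le1$ and $L\ge\xi$ a power of two. Ref. [2] considers large $\varepsilon_0$ with $c\varepsilon_0$ of order one. For Eq. (4) this gives $\eta\propto c^{1/2}$, so the dilute limit is $\eta\to0$.

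Equation (3) implies, for any unit lattice vector $t$,

$$c\sum_x\|J(x+t)-J(x)\|\le\frac C\xi,\qquad c\sum_x\|J(x)\|^2\le C\eta,\qquad \|cJ*u\|_4\le C\|u\|_4 .\tag{7}$$

For the first bound, split $\hat\chi$ smoothly into shells $|k|\sim2^{-j}$ and integrate by parts. Shell $j$ contributes at most $C2^{-j}/(1+\xi^24^{-j})$, and periodizing cannot increase this. The second is Parseval's identity. The third is Mikhlin's theorem, by which a multiplier with derivatives $O(|k|^{-|\alpha|})$ is bounded in the 4-norm, transferred to the periodic lattice [15]. The $k=0$ term is a plain average and respects all three bounds.

Let $\mathsf E_x$ be the equilibrium average over $p_x$ with the other defects fixed. The relaxation operator and its quadratic form are

$$\mathcal L=\sum_x\gamma_x(1-\mathsf E_x)\ge0,\qquad \mathcal D(F,G)=\langle F^*\mathcal LG\rangle=\sum_x\gamma_x\langle\mathrm{Cov}_x(F^*,G)\rangle .\tag{8}$$

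Apply a field $Ee^{zt}$ along a principal axis $\mathbf e$ of $\chi_0$, with eigenvalues $\chi_e$ of $\chi_0$ and $a_e$ of $A$. We allow any $z\ne0$ with $\mathrm{Re}\,z\ge0$, in particular $z=-i\omega$. With $M=\sum_x\mathbf e\cdot p_x$, the field adds $(g\chi_eE/T)e^{zt}M$ to $S$, and the total moment along $\mathbf e$ is $\chi_e(VEe^{zt}+gM)$. Linearizing the master equation gives the exact susceptibility

$$\chi(z)=\chi_e\Big[1+\frac{a_e}{cV}\,\mathcal D\big(M,(z+\mathcal L)^{-1}M\big)\Big],\qquad\varepsilon=1+4\pi\chi .\tag{9}$$

Define $\psi_x(\phi)=\ln\int e^{\phi\cdot p}\nu_x(dp)$ and $w_x=\nabla^2\psi_x$. The derivatives of $\psi_x$ are cumulants of a bounded vector. In particular $\|w_x\|\le1$, and $w_x$ has Lipschitz constant at most 2. The mean-field free energy is

$$f(\phi)=\tfrac12\phi\cdot A^{-1}\phi-\mathbb E\psi(\phi).\tag{10}$$

Let $\Phi$ be its set of global minima, which lies in the ball $|\phi|\le\|A\|$, and put $d(\phi)=\min\{1,\mathrm{dist}(\phi,\Phi)\}$. Since $f$ is analytic and grows at infinity, the Łojasiewicz inequality [16] supplies $0<b\le1$ and $m\ge1$ such that

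$$f(\phi)-f_{\min}\ge b\,d(\phi)^{2m}.\tag{11}$$

For nondegenerate minima $m=1$. With $r_x=\gamma_x/(\gamma_x+z)$, so that $|r_x|\le1$, we assume that

$$A\,\mathbb E[r\,w(\phi)]\,\mathbf e=\kappa\,\mathbf e\quad\text{with the same }\kappa=\kappa(z)\text{ for all }\phi\in\Phi .\tag{12}$$

This says that all domains respond alike along $\mathbf e$. It is verified below in each application.

We now show that $\chi(z)$ is close to $\chi_e/(1-\kappa)$; the precise statement is Eq. (24). We first control the local fields in equilibrium and then show that this suffices for the dynamics. Constants $C$ depend only on $C_0$, $\|A\|$, $\|A^{-1}\|$ and $m$.

We begin by coarse graining, in the manner of Ref. [9]. Put

$$\theta=\eta^{1/5},\qquad\lambda=(\theta/b)^{1/(2m)},$$

and note that $\lambda^2\ge\theta$. Divide the crystal into cubes $Q$ whose side $R$ is the largest power of two not exceeding $\xi\theta$. A cube holds on average $N=cR^3$ defects, with $\theta^{-2}/8\le N\le\theta^{-2}$.

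For any quantity $v_x$ attached to the defects, write $\bar v_Q=N^{-1}\sum_{x\in X\cap Q}v_x$. Let $[\![\cdot]\!]$ be the combined average over cubes, thermal motion and disorder, so that $[\![\bar v]\!]=\mathbb E\langle\sum_xv_x\rangle/cV$. The relative density $\rho_Q=|X\cap Q|/N$ has bounded moments, and $[\![(\rho-1)^2]\!]\le8\theta^2$.

Let $\Pi$ average over cubes and put $\mathcal J=\Pi\,cJ\,\Pi$. On functions constant in each cube, $0\le\mathcal J\le A$. Also, $\mathcal J$ is bounded in the 4-norm and maps a uniform vector $v$ to $Av$. Let $\bar J(x,y)$ be the average of $J(x'-y')$ over the cubes containing $x$ and $y$. For $x\in X\cap Q$ and any vectors with $|v_y|\le1$,

$$\Big|\sum_{y\ne x}J(x-y)v_y-(\mathcal J\bar v)_Q\Big|\le\sigma_x\equiv\|\bar J(x,x)\|+\sum_{y\ne x}\|J(x-y)-\bar J(x,y)\|,\tag{13}$$

where the sums run over defects.

Now $\bar J(x,y)$ is an average of $J(x-y+t)$ over shifts $|t|_\infty<2R$, with weights at most $R^{-3}$. By Eq. (7), the sum in $\sigma_x$ has mean at most $CR/\xi$ and variance at most $C\eta$, while $\|\bar J(x,x)\|^2\le C\eta/N$. Therefore

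$$[\![\,\overline{\sigma^2}\,]\!]\le C\theta^2 .\tag{14}$$

We also need a law of large numbers that is uniform in $\phi$. Let $F_x(\phi)$ be either $\psi_x(\phi)$ or $r_xw_x(\phi)\mathbf e$. Then

$$\Omega_Q\equiv\sup_\phi\frac{|\bar F_Q(\phi)-\mathbb EF(\phi)|}{(1+\phi^2)^{3/2}}\quad\text{satisfies}\quad\mathbb E\,\Omega_Q^2\le C\theta^2 .\tag{15}$$

Indeed, by Sobolev's inequality in three dimensions, the squared supremum of this weighted function is bounded by the integrated squares of the function and its first two derivatives. The function $\bar F_Q$ and its first two derivatives have variances at most $C(1+\phi^2)/N$, and $\int(1+\phi^2)^{-2}d^3\phi$ converges.

Next we locate the equilibrium state. Consider the nonnegative quantity

$$U=\frac N2\sum_Q\Big[\bar p_Q\cdot\big((A-\mathcal J)\bar p\big)_Q+b\,d(A\bar p_Q)^{2m}\Big].$$

By Eq. (13), $S\le\frac N2\sum_Q\bar p_Q\cdot(\mathcal J\bar p)_Q+\frac12\sum_x\sigma_x$. The interaction between cubes thus cancels in the upper bound for $S+U$. Jensen's inequality gives

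$$\langle U\rangle\le\ln\langle e^U\rangle\le\tfrac12\sum_x\sigma_x+\sum_Q\ln Z_Q-\ln Z,\tag{16}$$

where

$$Z_Q=\int\exp\Big\{\frac N2\big[\bar p_Q\cdot A\bar p_Q+b\,d(A\bar p_Q)^{2m}\big]\Big\}\prod_{x\in X\cap Q}\nu_x(dp_x).$$

To bound $Z_Q$, let $\phi$ be the point of the grid $\theta\mathbb Z^3$ nearest to $A\bar p_Q$. Completing the square shows that the exponent is at most

$$N\big[\phi\cdot\bar p_Q-\tfrac12\phi\cdot A^{-1}\phi+\tfrac b2d(\phi)^{2m}+C\theta\big].$$

Only grid points with $|\phi|\le\|A\|\rho_Q+1$ occur, and there are at most $C(1+\rho_Q)^3\theta^{-3}$ of them. Bound the integrand by the sum over these points. Integration then replaces $\phi\cdot\bar p_Q$ by $\bar\psi_Q(\phi)$, and Eqs. (11) and (15) give

$$\frac{\ln Z_Q}N\le-f_{\min}+C\theta+C(1+\rho_Q)^3\Omega_Q+\frac1N\ln\frac{C(1+\rho_Q)^3}{\theta^3}.\tag{17}$$

The disorder average of the right side is at most $-f_{\min}+C\theta$.

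For a lower bound on $Z$, choose $\phi\in\Phi$ and use the trial state $\prod_xe^{\phi\cdot p_x-\psi_x(\phi)}\nu_x$. Its mean vectors $\mu_x=\nabla\psi_x(\phi)$ are independent, with $\mathbb E\mu_x=A^{-1}\phi\equiv\mu$. The Gibbs variational principle gives

$$\frac{\mathbb E\ln Z}{cV}\ge\tfrac12\mu\cdot\big(A-cJ(0)\big)\mu-\phi\cdot\mu+\mathbb E\psi(\phi)\ge-f_{\min}-C\theta,\tag{18}$$

because $c\|J(0)\|\le C(c\eta)^{1/2}$. Equations (14) and (16)–(18) show that $\mathbb E\langle U\rangle\le CcV\theta$. Using $(A-\mathcal J)^2\le\|A\|(A-\mathcal J)$ and Hölder's inequality, we obtain

$$[\![\,|(A-\mathcal J)\bar p|^2]\!]\le C\theta,\qquad[\![\,d(A\bar p)^2]\!]\le C\lambda^2 .\tag{19}$$

Let $\phi_Q$ be a point of $\Phi$ nearest to $A\bar p_Q$, and put $\ell_x=\min\{1,|h_x-\phi_Q|\}$ for $x\in Q$. By Eq. (13), $\ell_x\le\sigma_x+\tau_Q$, where

$$\tau_Q=\min\{1,|((A-\mathcal J)\bar p)_Q|+d(A\bar p_Q)\}.$$

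Since $\rho\tau^2\le\tau^2+|\rho-1|$, Eqs. (14) and (19) give $[\![\,\overline{\ell^2}\,]\!]\le C\lambda^2$.

Now define

$$v_x=r_xw_x(h_x)\mathbf e,\qquad\Delta_Q=\bar v_Q-(\kappa/a_e)\,\mathbf e .$$

We have $|v_x-r_xw_x(\phi_Q)\mathbf e|\le2\ell_x$. Equations (12) and (15) then give $|\Delta_Q|\le2\bar\ell_Q+C\Omega_Q$. Moreover $\bar\ell^{\,2}\le\rho\,\overline{\ell^2}\le\overline{\ell^2}+\rho|\rho-1|$, and $|\Delta|\le\rho+1$. Hence

$$[\![\,|\Delta|^2]\!]\le C\lambda^2,\qquad[\![\,|\Delta|^4]\!]\le C .\tag{20}$$

Dense cubes carry extra weight in a sum over defects. The 4-norm bound controls them:

$$[\![\,\rho|\mathcal J\Delta|^2]\!]\le[\![\,|\mathcal J\Delta|^2]\!]+[\![(\rho-1)^2]\!]^{1/2}[\![\,|\mathcal J\Delta|^4]\!]^{1/2}\le C\lambda^2 .$$

Since $\mathcal J\bar v=\kappa\mathbf e+\mathcal J\Delta$, Eqs. (13) and (14) yield

$$\mathbb E\Big\langle\sum_x\Big|\sum_{y\ne x}J(x-y)v_y-\kappa\mathbf e\Big|^2\Big\rangle\le CcV\lambda^2 .\tag{21}$$

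We turn to the dynamics. Put $M_z=\sum_x\mathbf e\cdot p_x/(z+\gamma_x)$. Because $\mathsf E_xp_x=\nabla\psi_x(h_x)$, we have exactly

$$(z+\mathcal L)M_z=(1-\kappa)M+Y,\qquad Y=\kappa M-\sum_yr_y\,\mathbf e\cdot\nabla\psi_y(h_y).\tag{22}$$

The variance of $Y$ would involve long-range correlations, over which we have no control. It is not needed. We require only $\mathcal D(Y,Y)$, which measures the effect of moving one defect.

Changing $p_x$ by $t$, with $|t|\le2$, changes $Y$ by

$$t\cdot\Big[\kappa\mathbf e-\sum_{y\ne x}J(x-y)v_y\Big]$$

plus a Taylor remainder no larger than $4\sum_{y\ne x}\min\{\|J(x-y)\|,\|J(x-y)\|^2\}$. By Eq. (7), the remainder has mean square at most $C\eta$. Equations (8) and (21) therefore give

$$\mathbb E\,\mathcal D(Y,Y)\le C\Gamma cV\lambda^2,\qquad\mathbb E\,\mathcal D(M,M)\le\Gamma cV .\tag{23}$$

Apply $(z+\mathcal L)^{-1}$ to Eq. (22), and use $\mathcal D(M,M_z)=\sum_x\langle\mathbf e\cdot v_x\rangle$. This gives

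$$(1-\kappa)\,\mathcal D\big(M,(z+\mathcal L)^{-1}M\big)=\sum_x\langle\mathbf e\cdot v_x\rangle-\mathcal D\big(M,(z+\mathcal L)^{-1}Y\big).$$

By Eq. (20), the first term on the right differs from $cV\kappa/a_e$ by at most $CcV\lambda$ in mean absolute value. The resolvent commutes with $\mathcal L$ and has norm at most $1/|z|$. The second term is thus bounded by $[\mathcal D(M,M)\mathcal D(Y,Y)]^{1/2}/|z|$. Substituting into Eq. (9) and using Eq. (23) completes the proof of the following statement.

*Under assumptions (3) and (12), at any temperature and for every crystal size $L\ge\xi$ that is a power of two,*

$$\boxed{\;\mathbb E\left|\,(1-\kappa(z))\,\frac{\chi(z)}{\chi_e}-1\right|\le C\Big(1+\frac\Gamma{|z|}\Big)\Big(\frac{\eta^{1/5}}b\Big)^{1/(2m)}.\;}\tag{24}$$

The infinite-volume limit may therefore be taken before $\eta\to0$. No long-range order, relaxation gap or decay of correlations was assumed.

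When $\Phi=\{0\}$ and there is a single rate, $\chi_e/(1-\kappa)$ has the form of Eq. (1). The ATA is then exact in the limit. Equation (24) also covers distributed barriers and the ordered regime. We examine two cases, with rates independent of the orientation of the defect, so that $\kappa(z)=\kappa_0\,\mathbb E[\gamma/(\gamma+z)]$.

Consider first a cubic host whose defects have two equivalent wells $p=\pm\mathbf n$, with $\mathbf n$ equally likely to lie along each cube axis. The function $f$ separates into three identical terms. Its minima are $(\pm\varphi,\pm\varphi,\pm\varphi)$, where $\varphi$ is the largest root of $\varphi=(T_0/T)\tanh\varphi$ and $T_0=cg^2\chi_0/3$. Equation (12) holds, with

$$\kappa_0=T_0/T\quad(T\ge T_0),\qquad\kappa_0=2\varphi/\sinh2\varphi\quad(T<T_0).\tag{25}$$

The limiting enhancement at any frequency is at most $1/(1-\kappa_0)$. Use $\sinh2\varphi\ge2\varphi(1+2\varphi^2/3)$ and $\varphi\coth\varphi\le1+\varphi^2/3$. An enhancement $\Psi>1$ then requires

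$$1-\frac1\Psi\le\frac{T_0}T\le1+\frac1{2(\Psi-1)} .\tag{26}$$

For $\Psi=50$ and constant $\chi_0$, this is a 3% range of temperature. Such defects give a peak and not a plateau, whatever their distribution of barriers.

Now let the host be slightly uniaxial, with principal values $\chi_1=\chi_2=(1-\delta)\chi_3$ and $0<\delta<1$. Let $a_1=a_2$ and $a_3$ be the corresponding eigenvalues of $A$. The defects again have wells $\pm\mathbf n$, but the frozen unit vectors $\mathbf n$ are spread nearly uniformly over the sphere, symmetrically under the three coordinate reflections. Write

$$\mathbb E\psi(\phi)=F(|\phi|)+G(\phi),\qquad F(r)=\int_0^1\ln\cosh(ru)\,du,\qquad\zeta=\max_{|\phi|\le a_3}\|\nabla^2G\| .$$

An isotropic distribution has $\zeta=0$, and a sufficiently fine finite set of axes makes $\zeta$ arbitrarily small. Suppose that

$$2a_1\zeta<\delta,\qquad T<T_c\equiv cg^2\chi_3\,\mathbb En_3^2 .$$

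Since $G$ is even in each component, $|\partial_\alpha G|\le\zeta|\phi_\alpha|$. At a minimum of $f$, put $r=|\phi|$ and $K=F'(r)/r$, with $K=F''(0)$ if $r=0$. If $\phi_3\ne0$, stationarity gives $|K-1/a_3|\le\zeta$. If $\phi_3=0$, the condition $\partial_3^2f\ge0$ gives $K\le1/a_3+\zeta$. A nonzero $\phi_1$ or $\phi_2$ would require $K\ge1/a_1-\zeta$. This is impossible, because $1/a_1-1/a_3=\delta/a_1>2\zeta$.

All minima therefore lie on the third axis and solve $r=a_3\mathbb E[n_3\tanh(rn_3)]$. The right side is strictly concave for $r>0$ and has initial slope $T_c/T>1$. Hence $\Phi=\{\pm r\mathbf e_3\}$, with a unique $r>0$.

At both minima $\mathbb Ew$ is the same diagonal matrix. Its transverse entries $K+\partial_\alpha^2G$ lie within $2\zeta$ of $1/a_3$. The Hessian of $f$ is thus positive in the transverse directions, and it is positive along the axis by concavity. So $m=1$, and Eq. (12) holds along $\mathbf e_1$ with

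$$|\kappa_0-(1-\delta)|\le2a_1\zeta .\tag{27}$$

For isotropic axes, $\kappa_0=1-\delta$ exactly at every $T<T_c$. Equation (24) then gives, with relative error $O(\eta^{1/10})$ at fixed $\omega$, $T/T_c$ and $\delta$,

$$\boxed{\;\chi(\omega,T)=\frac{\chi_1}{1-(1-\delta)\,\mathbb E[\gamma/(\gamma-i\omega)]}\;}\tag{28}$$

For a single activated rate this is a Debye function with relaxation rate $\delta\gamma(T)$. It equals $\chi_1$ when the defects are frozen. For $\omega\ll\delta\gamma(T)$ it rises to

$$\chi_{\rm plateau}=\frac{\chi_1}\delta=\Big(\frac1{\chi_1}-\frac1{\chi_3}\Big)^{-1}.\tag{29}$$

The concentration, the coupling and the temperature have all dropped out. Even the temperature dependence of the host cancels if it shifts $1/\chi_1$ and $1/\chi_3$ equally. The value $a=0.9805$ of Ref. [2] corresponds here to a 2% anisotropy of the host, at any concentration above the ordering threshold.

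The reason is that the local polarization grows until the defects' response to a rotation of it just cancels the stiffness $1/\chi_3$. Only the difference of the two stiffnesses then resists a transverse field. The two signs of the polarization respond alike, so no poling is needed. Cooperative ordering, which Ref. [2] expected to destroy the enhancement, is what sustains it.

These results have limits. The constant in Eq. (24) has not been evaluated, and the exponent is unlikely to be optimal. For $\varepsilon_0\approx10^2$, $c\approx3\times10^{-3}$ and $\xi$ of a few cells, $\eta$ is not small. We therefore do not claim to explain CaCu$_3$Ti$_4$O$_{12}$, and more polarizable hosts are better candidates. Equation (28) describes the two transverse directions only. It needs many defect axes, as extended defect complexes might provide. Strain and anharmonicity of the host are omitted.

The bound also fails at exactly $\omega=0$. Since $\chi(z)$ decreases along the positive real axis, the static susceptibility is asymptotically at least the plateau value. Slower processes could add to it.

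A dc field $E>0$ along the third axis offers a test. For isotropic axes it tilts each $\nu_x$ by $e^{\beta p_3}$, where $\beta=g\chi_3E/T$. The unique minimum of $f$ is then $(r-\beta)\mathbf e_3$, where $r>0$ solves $r-\beta=a_3F'(r)$. The polarization is $P=Tr/g$, and $\kappa_0=a_1F'(r)/r=(1-\delta)(1-\beta/r)$. In the limit $\eta\to0$, at any temperature,

$$\frac1{\chi_{\rm plateau}}=\frac1{\chi_1}-\frac1{\chi_3}+\frac EP .\tag{30}$$

Here $\chi_1$ and $\chi_3$ can be measured above the relaxation frequency and $P(E)$ can be measured separately, so Eq. (30) has no adjustable parameter. Nor does it involve the electrodes or the thickness of the sample. A comparison with it would distinguish this mechanism from barrier layers.
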